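\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hf}{\mathcal{H}^{f}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}
\newtheorem*{thkj}{Theorem (Khintchine--Jarn\'{\i}k)}
\newtheorem*{thbdv}{Theorem BDV}

\begin{document}

\title{Exact measure theoretic laws for lim sup sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83, 11K60, 28A78}

\begin{abstract}
Let $\La(\psi)$ be the set of points of a compact Ahlfors regular space that are $\psi$-approximable by a family of resonant sets. The ubiquity theorem of Beresnevich, Dickinson and Velani gives a sufficient condition for $\La(\psi)$ to have full Hausdorff $f$-measure. We replace it by a necessary and sufficient one. In place of the ubiquitous function and the intersection conditions we allow an arbitrary `profile', which records the spread of the resonant sets at every scale. In place of the divergent sum we use a capacity. No regularity condition and no uniform ubiquity constant is needed. Positive capacity implies full measure. Zero capacity implies zero measure for some system with the given profile, and for every system that satisfies the matching packing bound. In the original setting the criterion reduces to an explicit series, which is best possible. For homogeneous systems, such as chains of subgroups of a compact group, we obtain a zero--full law with no ubiquity hypothesis, and we show that natural covers do not suffice to express it.
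\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background: the basic example}
For a non-increasing function $\psi:\R^+\to\R^+$, let $W(\psi)$ consist of the $x\in[0,1]$ for which $|x-p/q|<\psi(q)$ has infinitely many solutions $(p,q)\in\Z\times\N$. Two classical theorems, combined as in \cite{BVlog}, determine the size of this set.

\begin{thkj}
Let $f$ be a dimension function with $r^{-1}f(r)$ non-increasing. Then
$$
\hf(W(\psi))=\begin{cases}0&\text{if }\ \sum_q q\,f(\psi(q))<\infty,\\[1ex]
\hf([0,1])&\text{if }\ \sum_q q\,f(\psi(q))=\infty.\end{cases}
$$
\end{thkj}

Beresnevich, Dickinson and Velani \cite{BDV} traced the divergence half to a single property of the rationals, local ubiquity, and proved a general theorem for all systems that have it. Their conditions are sufficient but not necessary. The purpose of this paper is to find the exact form of their theorem.

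\subsection{The general setup and fundamental problems}\label{setup}
Let $(\Omega,d)$ be a compact metric space. Balls are open and centred in $\Omega$. We write $r(B)$ for the radius of $B$, and $tB$ for the concentric ball of radius $t\,r(B)$. Throughout, $m$ is a Borel probability measure satisfying condition (M2) of \cite{BDV}: there are constants $\delta>0$ and $0<a\le 1\le b$ with
\begin{equation}\tag{M2}
a\,r^\delta\le m(B(x,r))\le b\,r^\delta\qquad(x\in\Omega,\ 0<r\le1).
\end{equation}
The constants implied by $\ll$ and $\asymp$ never depend on $n$ or on the balls and sets being estimated.

A \emph{system} $(\cR,\beta)$ is a countably infinite family of \emph{resonant sets} $R_\alpha\subset\Omega$ with weights $\beta_\alpha>0$, only finitely many of which lie below any given bound. An \emph{approximating function} is a non-increasing function $\psi:\R^+\to(0,1]$ tending to zero. With $\De(E,r):=\{x:\dist(x,E)<r\}$, put
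$$
\La(\psi):=\{x\in\Omega: x\in\De(R_\alpha,\psi(\beta_\alpha))\text{ for infinitely many }\alpha\}.
$$
Fix sequences $l_n<u_n$, with $l_n\to\infty$ and $u_n$ strictly increasing, and write
$$
S_n:=\bigcup_{l_n<\beta_\alpha\le u_n}R_\alpha,\qquad
S_n^*:=\bigcup_{\beta_\alpha\le u_n}R_\alpha,\qquad \psi_n:=\psi(u_n).
$$
Since $\psi$ is monotonic and $l_n\to\infty$,
\begin{equation}\label{incl}
\limsup_{n\to\infty}\De(S_n,\psi_n)\subset\La(\psi).
\end{equation}

A \emph{dimension function} is a continuous, non-decreasing $f:\R^+\to\R^+$ with $f(r)\to0$ as $r\to0$. The Hausdorff measure $\hf$ is built from the sums $\sum f(r(B_i))$ over covers by small balls. \emph{We always assume that $r^{-\delta}f(r)$ is non-increasing.} This loses nothing. The function
\begin{equation}\label{tilde}
\tilde f(r):=\inf_{0<\theta\le1}\theta^{-\delta}f(\theta r)
\end{equation}
has this property, and $\cH^{\tilde f}\asymp\hf$ because a ball of radius $r$ is covered by $\ll\theta^{-\delta}$ balls of radius $\theta r$. (If $\tilde f=0$, then $\hf(\Omega)=0$.)

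Let $\rho_n\to0$ be positive. Local ubiquity in the sense of \cite{BDV} consists of two requirements. The first is that, for one constant $\kappa>0$ and all small balls $B$,
\begin{equation}\label{LU}\tag{L}
m(B\cap\De(S_n,\rho_n))\ge\kappa\,m(B)\qquad(n\ge n_0(B)).
\end{equation}
The second is the pair of \emph{intersection conditions}, which assign a common dimension $\gamma\ge0$ to the resonant sets:
\begin{equation}\label{IC}\tag{I}
\begin{aligned}
m\big(B(c,\tfrac12\rho_n)\cap\De(R_\alpha,\lambda)\big)&\gg\lambda^{\delta-\gamma}\rho_n^\gamma,\\
m\big(D\cap B(c,3\rho_n)\cap\De(R_\alpha,3\lambda)\big)&\ll\lambda^{\delta-\gamma}r(D)^\gamma.
\end{aligned}
\end{equation}
Here $n$ is large, $\beta_\alpha\le u_n$, $c\in R_\alpha$, $0<\lambda\le\rho_n$, and $D$ is any ball centred on a resonant set with $r(D)\le3\rho_n$. The sequence $\rho_n$ is \emph{regular} if $\rho_{n+1}\le\theta\rho_n$ for some $\theta<1$ and all large $n$.

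\begin{thbdv}
Assume \eqref{LU} and \eqref{IC} with $\gamma<\delta$, and let $r^{-\gamma}f(r)$ be increasing. Put $g(u_n):=f(\psi_n)\psi_n^{-\gamma}\rho_n^{\gamma-\delta}$. If $\limsup g(u_n)>0$, or if $\rho_n$ is regular and $\sum g(u_n)=\infty$, then $\hf(\La(\psi))=\hf(\Omega)$.
\end{thbdv}

When $r^{-\delta}f(r)\to\infty$ this is Theorem~2 of \cite{BDV}. Otherwise it comes from Theorem~1 and Corollary~2 there. The removal of the regularity condition is raised in \cite[\S5]{BDV}, and is part of the first of the following problems.

\begin{problem}
What is the exact condition on $\rho$, $\psi$ and $f$ in Theorem BDV, and what is the weakest substitute for \eqref{LU}?
\end{problem}

\begin{problem}
What replaces the sum when the resonant sets have no common dimension, or form clusters at intermediate scales? When is the resulting condition also necessary?
\end{problem}

Theorems \ref{T1}--\ref{T3} answer Problem~2, and Corollary~\ref{C1} answers Problem~1. We keep (M2) throughout, so the part of \cite[Theorem 1]{BDV} that deals with more general measures is not addressed.

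\section{Ubiquity and conditions on the general setup}

\subsection{Profiles}
A \emph{profile} is a sequence $\phi=(\phi_n)$ of non-decreasing functions $\phi_n:(0,1]\to\R^+$ with $\phi_n(1)\asymp1$. One should think of $\phi_n(r)$ as the share of $S_n$ that a single ball of radius $r$ can capture. The setting of Theorem BDV corresponds to
\begin{equation}\label{classical}
\phi_n(r)=r^\delta+\rho_n^{\delta-\gamma}r^\gamma .
\end{equation}
For $V\subset\Omega$ let
$$
H_n(V):=\inf\sum_j\phi_n(r(D_j)),\qquad H(V):=\liminf_{n\to\infty}H_n(V),
$$
where the infimum is over finite covers of $S_n\cap V$ by balls $D_j$ of radius at most $1$.

\subsection{The ubiquitous and the tight systems}
The first definition says that the resonant sets are at least as spread out as the profile indicates. The second says that they are no more so.

\medskip
\noindent\textbf{Definition (Ubiquity).} A system is \emph{ubiquitous with profile $\phi$} if for every compact set $F$ with $m(F)>0$,
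$$
\inf\{H(V): V\text{ open},\ V\supset F\}>0 .
$$

\noindent\textbf{Definition (Tightness).} A system is \emph{tight for $\phi$} if every weight $\beta_\alpha$ is one of the $u_n$, and there is a constant $C_0$ such that $\sum_j\phi_n(r(D_j))\le C_0$ for every $n$ and every finite disjoint family of balls $D_j$ centred on $S_n^*$ with radii at most $1$.

\medskip
No uniformity in $F$ is asked for. If a measure $\mu_n$ carried by $S_n$ satisfies $\mu_n(D)\ll\phi_n(r(D))$ for all balls of radius at most $1$, then $H_n(V)\gg\mu_n(V)$. So ubiquity holds, for instance, when such measures converge weakly to $m$.

\subsection{The capacity}
Call a finitely supported sequence $\nu_n\ge0$ \emph{admissible} if
\begin{equation}\label{adm}
\sum_{n:\ \psi_n\le r}\nu_n\,\phi_n(r)\le f(r)\qquad\text{for all }0<r\le1 .
\end{equation}
Let $G_N$ be the supremum of $\sum_{n\ge N}\nu_n$ over admissible sequences. The \emph{capacity} is the decreasing limit
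$$
G=G(\phi,\psi,f):=\lim_{N\to\infty}G_N .
$$
It depends only on the numerical data $\phi_n$, $\psi_n$ and $f$, and not on the space or the system. Its vanishing has a dual description, proved in \S\ref{dual}.

\begin{proposition}\label{P1}
We have $G=0$ if and only if there is a sequence $1\ge r_1\ge r_2\ge\dots>0$ such that
$$
\sum_{i}f(r_i)<\infty\qquad\text{and}\qquad\lim_{n\to\infty}\ \sum_{i:\ r_i\ge\psi_n}\phi_n(r_i)=\infty .
$$
\end{proposition}

We call such a sequence a \emph{covering sequence}.

\subsection{A remark on related work}
Most later work on Hausdorff measures of lim sup sets descends from the Mass Transference Principle of Beresnevich and Velani \cite{MTP}. Allen and Baker \cite{AB} extended it to resonant sets with a local scaling property, which again prescribes one common dimension. Ubiquity for rectangles, due to Wang and Wu \cite{WW} and Kleinbock and Wang \cite{KW}, allows a bounded number of distinguished scales. Building on Falconer's large intersection property \cite{Fal}, Eriksson-Bique \cite{EB} and He \cite{He} obtained very general principles which turn local lower bounds for Hausdorff content into lower bounds for lim sup sets. These take the content bound as an input. They do not say when infinitely many small, overlapping levels combine to produce it, and that is what $G$ decides. The argument of \S\ref{unb} is in the spirit of \cite{EB,He}.

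Clustering is a real obstacle. Kim, Rams and Wang \cite[\S2]{KRW} show that mass transference can miss the true dimension for the orbit of a rotation. For toral translations, Kim and Neckrasov \cite{KN} record clustering by a lattice point count. For sequences of points and the measure $m$, a necessary and sufficient condition of the same kind as \eqref{W} below is due to Boshernitzan and Chaika \cite{BC}. The idea that a capacity should replace a Borel--Cantelli sum comes from probability, notably Kahane's work on random coverings \cite{Kah} and Lyons's on percolation on trees \cite{Lyo}. We know of no earlier deterministic converse in the generality of Theorems~\ref{T2} and~\ref{T3}.

\section{The statements of the main theorems}

In all three statements $\phi$ is a profile, $\psi$ is an approximating function, $f$ is a dimension function and $G=G(\phi,\psi,f)$.

\begin{theorem}\label{T1}
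If $(\cR,\beta)$ is ubiquitous with profile $\phi$ and $G>0$, then
\begin{equation}\label{full}
\hf(\La(\psi)\cap B)=\hf(B)\qquad\text{for every ball }B .
\end{equation}
Moreover, for $f(r)=r^\delta$ every system satisfies $m(\La(\psi))\gg G\,H(\Omega)$.
\end{theorem}

\begin{theorem}\label{T2}
If $(\cR,\beta)$ is tight for $\phi$ and $G=0$, then $\hf(\La(\psi))=0$.
\end{theorem}

\begin{theorem}\label{T3}
Suppose that each $r^{-\delta}\phi_n(r)$ is non-increasing. If $G=0$, then there is a system in $\Omega$, ubiquitous with profile $\phi$, for which $\hf(\La(\psi))=0$.
\end{theorem}

Thus a system that is both ubiquitous and tight obeys the law
\begin{equation}\label{law}
\hf(\La(\psi))=\begin{cases}0&\text{if }G=0,\\ \hf(\Omega)&\text{if }G>0.\end{cases}
\end{equation}
The assumption in Theorem~\ref{T3} is a normalisation, since applying \eqref{tilde} to $\phi_n$ changes $H_n$ by a bounded factor. With it, $G>0$ is \emph{necessary and sufficient} for ubiquity to imply positive measure, and also for it to imply full measure.

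\section{Remarks and corollaries to the main theorems}

\subsection{The optimal form of Theorem BDV}
Let $\gamma<\delta$ and put
$$
Y_0:=0,\qquad Y_n:=\max_{k\le n}\rho_k^{\gamma-\delta},\qquad h_n:=\inf_{\psi_n\le r\le1}r^{-\gamma}f(r).
$$
Then $Y_n$ increases to infinity and $h_n$ is non-increasing. The correct series is
\begin{equation}\label{series}
\sum_{n=1}^\infty(Y_n-Y_{n-1})\,h_n ,
\end{equation}
and the correct substitute for \eqref{LU} is
\begin{equation}\label{W}\tag{W}
\liminf_{n\to\infty}m(F\cap\De(S_n,\rho_n))>0\quad\text{for every compact $F$ with }m(F)>0 .
\end{equation}

\begin{corollary}\label{C1}
Let $\gamma<\delta$.
\begin{enumerate}
\item[(i)] If \eqref{IC} and \eqref{W} hold and \eqref{series} diverges, then \eqref{full} holds.
\item[(ii)] If \eqref{IC} holds and \eqref{W} fails for every choice of $(l_n)$, then for some $\psi$ the series \eqref{series} diverges with $f(r)=r^\delta$, and yet $m(\La(\psi))<1$.
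\item[(iii)] Let $\Omega$ be the torus $\T^\delta$ and let $\gamma$ be an integer. If \eqref{series} converges, then some system satisfying \eqref{LU} and \eqref{IC} has $\hf(\La(\psi))=0$.
\end{enumerate}
\end{corollary}

The proof rests on two lemmas about the profile \eqref{classical}.

\begin{lemma}\label{L1}
Condition \eqref{LU} implies \eqref{W}. If \eqref{IC} holds, $\phi$ is given by \eqref{classical}, and $F\subset V$ with $F$ compact and $V$ open, then
$$
H(V)\gg\liminf_{n\to\infty}m(F\cap\De(S_n,\rho_n)).
$$
\end{lemma}

\begin{proof}
Any open $V\supset F$ contains finitely many small disjoint balls of total measure $\gg m(F)$, namely the balls of small radius $r$ about a maximal $2r$-separated subset of $F$. So \eqref{LU} gives $\liminf m(V\cap\De(S_n,\rho_n))\gg\kappa\,m(F)$. Letting $m(V\setminus F)\to0$ yields \eqref{W}.

For the second claim write $\rho=\rho_n$, with $n$ so large that $\De(F,2\rho)\subset V$. Let $X$ be a maximal $\rho$-separated subset of $S_n\cap\De(F,\rho)$. The balls $B(c,2\rho)$ with $c\in X$ cover $F\cap\De(S_n,\rho)$, so $\rho^\delta\,\#X\gg m(F\cap\De(S_n,\rho))$. Let finitely many balls $D_j$, of radii $t_j$, cover $S_n\cap V$. By (M2), each $D_j$ meets $\ll1+(t_j/\rho)^\delta$ of the balls $B(c,\rho)$ with $c\in X$.

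Suppose that $c\in X$ and that $B(c,\rho)$ meets no $D_j$ with $t_j\ge\rho$. Let $c\in R_\alpha$ with $l_n<\beta_\alpha\le u_n$, and take $\lambda\le\min\{\rho/2,\min_j t_j\}$. For each $D_j$ that meets $R_\alpha\cap B(c,\rho)$, pick a point $y_j$ in the intersection. The balls $B(y_j,3t_j)$ cover $B(c,\rho/2)\cap\De(R_\alpha,\lambda)$. The two halves of \eqref{IC} therefore give $\rho^\gamma\ll\sum t_j^\gamma$, summed over these $j$. Counting the two kinds of points of $X$ separately, we get
$$
\#X\ll\sum_{t_j\ge\rho}(t_j/\rho)^\delta+\sum_{t_j<\rho}(t_j/\rho)^\gamma\le\rho^{-\delta}\sum_j\phi_n(t_j).\qedhere
$$
\end{proof}

\begin{lemma}\label{L2}
For the profile \eqref{classical}, $G=0$ if and only if \eqref{series} converges. In that case $Y_nh_n\to0$.
\end{lemma}

\begin{proof}
Suppose that \eqref{series} converges. Then $h_n\to0$, and by dominated convergence
$$
Y_Nh_N\le\sigma_N:=\sum_{k\ge1}(Y_k-Y_{k-1})\,h_{\max\{k,N\}}\to0 .
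$$
If $\nu$ is admissible, then \eqref{adm} for $r\ge\psi_k$ gives $\sum_{n\ge k}\nu_n/Y_n\le h_k$. Hence
$$
\sum_{n\ge N}\nu_n=\sum_{k\ge1}(Y_k-Y_{k-1})\sum_{n\ge\max\{k,N\}}\frac{\nu_n}{Y_n}\le\sigma_N ,
$$
and $G=0$.

Conversely, let $(r_i)$ be a covering sequence, and put $Z_0:=0$ and $Z_n:=\sum_{r_i\ge\psi_n}r_i^\gamma$. Since $\sum r_i^\delta\ll\sum f(r_i)<\infty$, we have $\rho_n^{\delta-\gamma}Z_n\to\infty$. As $Z_n$ is non-decreasing, there is a constant $C$ with $Y_n\le Z_n+C$ for all $n$. Partial summation gives
$$
\sum_{n\le N}(Y_n-Y_{n-1})h_n\le Ch_1+\sum_{n\le N}(Z_n-Z_{n-1})h_n\le Ch_1+\sum_if(r_i).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Part (i) follows from Theorem~\ref{T1} and the two lemmas.

(ii) The second half of \eqref{IC} shows that $m(\De(R_\alpha,\lambda))\to0$ as $\lambda\to0$, for each $\alpha$. So if $l_n$ grows slowly enough, $m(\De(S_n^*,\rho_n)\setminus\De(S_n,\rho_n))\to0$. As \eqref{W} fails, there are a set $F$ of positive measure and indices $n_1<n_2<\dots$ with $m(F\cap\De(S^*_{n_k},\rho_{n_k}))<2^{-k}$. We may assume that $1\ge\rho_{n_1}\ge\rho_{n_2}\ge\dots$. Let $\psi=\rho_{n_k}$ on $(u_{n_{k-1}},u_{n_k}]$, where $u_{n_0}:=0$. Then $m(F\cap\La(\psi))=0$ by the Borel--Cantelli lemma. On the other hand $Y_{n_k}h_{n_k}\ge1$, so \eqref{series} diverges.

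(iii) Let $j_n\ge0$ be the least integer with $2^{j_n(\delta-\gamma)}\ge Y_n$. Take as resonant sets of weight $u_n$ the components of the group $\T^\gamma\times(2^{-j_n}\Z/\Z)^{\delta-\gamma}$. In the supremum metric they satisfy \eqref{IC}, and $\De(S_n,\rho_n)=\T^\delta$. The group equals $S_n^*$, and its Haar measure gives mass $\asymp r^\delta+r^\gamma/Y_n$ to each ball of radius $r$ centred on it. So the system is tight for the profile \eqref{classical} with $\rho_n^{\delta-\gamma}$ replaced by $1/Y_n$. This replacement does not change \eqref{series}, and Lemma~\ref{L2} and Theorem~\ref{T2} apply.
\end{proof}

Corollary~\ref{C1}(i) contains Theorem BDV. Indeed, if $r^{-\gamma}f(r)$ is increasing, then $g(u_n)=\rho_n^{\gamma-\delta}h_n\le Y_nh_n$, so \eqref{series} diverges when $\limsup g(u_n)>0$. If $\rho_n$ is regular, the terms of \eqref{series} are eventually comparable to $g(u_n)$. When $f(r)=r^\delta$ and \eqref{W} is known only for $F=\Omega$, which is global ubiquity, the last part of Theorem~\ref{T1} gives $m(\La(\psi))>0$ whenever \eqref{series} diverges.

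Part (iii) shows that regularity cannot simply be deleted from Theorem BDV. Take $\delta=1$, $\gamma=0$ and $f(r)=r^{1/2}$, and let $\rho_n=2^{-j}$ and $\psi_n=2^{-4j}$ for $2^j\le n<2^{j+1}$. Then $\sum g(u_n)$ diverges, while \eqref{series} converges.

\subsection{Regular profiles and dimension}
For a general profile the analogue of $g(u_n)$ is
$$
g_n(f):=\inf_{\psi_n\le r\le1}\frac{f(r)}{\phi_n(r)} .
$$
This is the largest value that $\nu_n$ can take in an admissible sequence. Hence
\begin{equation}\label{sandwich}
\sup_{n\ge N}g_n(f)\le G_N\le\sum_{n\ge N}g_n(f).
\end{equation}
Call $\phi$ \emph{regular} if, for some $\theta<1$, we have $\phi_n(r)\ll r^\delta+\theta^{n-k}\phi_k(r)$ whenever $k<n$.

\begin{corollary}\label{C2}
Let $(\cR,\beta)$ be ubiquitous with profile $\phi$. If $\limsup g_n(f)>0$, or if $\phi$ is regular and $\sum g_n(f)=\infty$, then \eqref{full} holds.
\end{corollary}

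\begin{proof}
In the first case $G>0$ by \eqref{sandwich}. Now let $\phi$ be regular, suppose that $G=0$, and take a covering sequence $(r_i)$. Starting from a large $n_0$, we choose disjoint finite sets $I_n\subset\{i:r_i\ge\psi_n\}$ in turn, with
$$
1\le\sum_{i\in I_n}\phi_n(r_i)\le1+\phi_n(1).
$$
This is possible because $\sum_{r_i\ge\psi_n}\phi_n(r_i)\to\infty$, while the indices already used contribute
$$
\sum_{k<n}\sum_{i\in I_k}\phi_n(r_i)\ll\sum_ir_i^\delta+\sum_{k<n}\theta^{n-k}\ll1,
$$
uniformly in $n_0$. Then $g_n(f)\le\sum_{i\in I_n}f(r_i)$, so $\sum g_n(f)<\infty$.
\end{proof}

\begin{corollary}\label{C3}
If $(\cR,\beta)$ is ubiquitous with profile $\phi$ and tight for $\phi$, then
$$
\dim\La(\psi)=\sup\Big\{s\in(0,\delta]:\limsup_{n\to\infty}g_n(r^s)>0\Big\}\qquad(\sup\emptyset:=0).
$$
\end{corollary}

\begin{proof}
Corollary~\ref{C2} gives the lower bound. Suppose that $g_n(r^s)\to0$ and $s<s'\le\delta$. For large $n$ there are $t_n\ge\psi_n$ with $\phi_n(t_n)\ge t_n^s$ and $t_n\to0$. Let $\nu$ be admissible for $f(r)=r^{s'}$. By \eqref{adm} with $r=2^{-k}$, the large $n$ with $2^{-k-1}<t_n\le2^{-k}$ have total weight at most $2^{s}2^{-k(s'-s)}$. Summing over $k$ and using $t_n\to0$ gives $G=0$. By Theorem~\ref{T2}, $\cH^{s'}(\La(\psi))=0$.
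\end{proof}

\section{The classical results}

For the rationals in $[0,1]$ take $u_n=n$, $l_n=n/C$ and $\rho_n=Cn^{-2}$, with $C$ large. Then \eqref{LU} follows from \cite[Lemma 1]{BDV}, and \eqref{IC} holds with $\gamma=0$. The system is tight for \eqref{classical}, since $\#S_n^*\ll n^2$ and disjoint intervals have bounded total length. The series \eqref{series} is a multiple of $\sum(2n-1)f(\psi(n))$. So \eqref{law} gives both halves of the Khintchine--Jarn\'{\i}k theorem.

\section{Capacity and covering sequences}\label{dual}

Let $(t_i)$ be any finite or infinite sequence in $(0,1]$. Summing \eqref{adm} over $r=t_i$ gives $\sum_n\nu_n\sum_{t_i\ge\psi_n}\phi_n(t_i)\le\sum_if(t_i)$ for admissible $\nu$. Therefore
\begin{equation}\label{basic}
G_N\cdot\inf_{n\ge N}\ \sum_{i:\ t_i\ge\psi_n}\phi_n(t_i)\ \le\ \sum_if(t_i).
\end{equation}

\begin{proof}[Proof of Proposition \ref{P1}]
If there is a covering sequence, then $G=0$ by \eqref{basic}.

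Suppose that $G=0$. If $\nu$ satisfies \eqref{adm} for $r=2^{-k}$, $k\ge0$, then $2^{-\delta}\nu$ is admissible, because $\phi_n$ is monotonic and $f(2r)\le2^\delta f(r)$. Fix $N<N'$ and let $\nu$ be supported on $[N,N']$. Maximising $\sum\nu_n$ under the dyadic constraints is then a finite linear programme, of value at most $2^\delta G_N$. By linear programming duality there are numbers $M_k\ge0$ with
\begin{equation}\label{LP}
\sum_kM_kf(2^{-k})\le2^\delta G_N,\qquad\sum_{k:\ 2^{-k}\ge\psi_n}M_k\phi_n(2^{-k})\ge1\quad(N\le n\le N').
\end{equation}
Each $M_k$ is bounded independently of $N'$, and each sum on the right has finitely many terms. Letting $N'\to\infty$ along a diagonal subsequence and using Fatou's lemma, we obtain \eqref{LP} for all $n\ge N$. Now add these solutions over an infinite set of $N$ on which $\sum G_N<\infty$. This gives $M_k\ge0$ such that the first sum in \eqref{LP} is finite and the second tends to infinity with $n$.

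Let $M_k'\ge0$ be the integers whose partial sums are the integer parts of the partial sums of the $M_k$. For any non-increasing sequence $w_k\ge0$ and any $L$, partial summation gives
$$
0\le\sum_{k\le L}(M_k-M'_k)w_k\le w_0 .
$$
So replacing $M_k$ by $M'_k$ does not increase the first sum, and lowers the second by at most $\phi_n(1)\ll1$. Listing each $2^{-k}$ exactly $M'_k$ times gives a covering sequence.
\end{proof}

\section{Proof of Theorem \ref{T1}}

\subsection{Preliminaries}
We use the standard covering theorem \cite[Theorem 1.2]{Hei}. Any family of balls with bounded radii has a disjoint subfamily such that each ball of the family meets a ball of the subfamily of at least half its radius. We call this a \emph{Vitali subfamily}. In $\Omega$ it is countable.

\begin{lemma}\label{L3}
Let $U$ be open and $N\in\N$. For every $n\ge N$ and $c\in S_n\cap U$, let a ball $B(c,t)$ with $\psi_n\le t\le1/3$ be given. Let the balls $B_i$, of radii $t_i$, form a Vitali subfamily, and suppose that $\sum f(t_i)<\infty$. Then
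\begin{equation}\label{L3a}
G\,H(U)\le3^\delta\sum_if(t_i).
\end{equation}
If the system is ubiquitous and $G>0$, then also
\begin{equation}\label{L3b}
m(U)\le3^\delta b\sum_it_i^\delta .
\end{equation}
\end{lemma}

\begin{proof}
The ball $B(c,t)$ meets some $B_i$ with $t_i\ge t/2$, so $c\in3B_i$ and $3t_i\ge\psi_n$. For $p\ge0$ let $V_p$ be the open set $U\setminus\bigcup_{i\le p}\overline{3B_i}$. For $n\ge N$, the set $S_n\cap V_p$ is covered by the finitely many balls $3B_i$ with $i>p$ and $3t_i\ge\psi_n$. By \eqref{basic},
$$
G\,H(V_p)\le\sum_{i>p}f(3t_i)\le3^\delta\sum_{i>p}f(t_i).
$$
The case $p=0$ is \eqref{L3a}. If $G>0$, then $H(V_p)\to0$ as $p\to\infty$. By ubiquity, $\bigcap_pV_p$ contains no compact set of positive measure, so it is null. Thus the sets $\overline{3B_i}$ cover almost all of $U$, which gives \eqref{L3b}.
\end{proof}

Neither $G$ nor any ubiquity constant appears in \eqref{L3b}. This is why the definition of ubiquity needs no uniformity.

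\subsection{The case that $r^{-\delta}f(r)$ is bounded}
Here $f(r)\asymp r^\delta$ on $(0,1]$ and $\hf\asymp m$, so we must show that $m(\La(\psi))=1$. Let $E_N:=\bigcup_{n\ge N}\De(S_n,\psi_n)$ and $E:=\bigcap_N E_N$. By \eqref{incl}, $E\subset\La(\psi)$.

Given a ball $B$, apply Lemma~\ref{L3} with $U=\frac12B$, with $N$ large, and with the balls $B(c,\psi_n)$. The $B_i$ are disjoint subsets of $E_N\cap B$, so $\sum t_i^\delta\ll m(E_N\cap B)$. By \eqref{L3b}, $m(E_N\cap B)\gg m(B)$. Letting $N\to\infty$ gives $m(E\cap B)\gg m(B)$ for all $B$. The Lebesgue density theorem for doubling measures now shows that $m(E)=1$.

For an arbitrary system and $f(r)=r^\delta$, the same choice of balls with $U=\Omega$ gives $G\,H(\Omega)\ll m(E_N)$ by \eqref{L3a}. This proves the last part of the theorem.

\subsection{The case that $r^{-\delta}f(r)\to\infty$}\label{unb}
Put $K:=2\cdot12^\delta b/a$.

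\begin{lemma}\label{L4}
Let $\omega$ be a finite Borel measure and let $B$ be a ball of radius $r\le1/2$ with $\omega(B)\le f(r)$. Then there are arbitrarily large $n$ and points $c\in S_n\cap\frac14B$ such that
$$
\omega(B(c,\psi_n))\le f(\psi_n)\qquad\text{and}\qquad\omega(B(c,t))\le Kf(t)\quad(\psi_n\le t\le r/2).
$$
\end{lemma}

\begin{proof}
Suppose that no $n\ge N$ works. Enlarge $N$ so that $\psi_N\le r/2$ and $\psi_N^\delta/f(\psi_N)\le r^\delta/(Kf(r))$. For each $n\ge N$ and $c\in S_n\cap\frac14B$, choose a ball $B(c,t)\subset B$, with $\psi_n\le t\le r/2$, on which one of the two inequalities fails. In either case
$$
f(t)\le\omega(B(c,t))\qquad\text{and}\qquad t^\delta\le\frac{r^\delta}{Kf(r)}\,\omega(B(c,t)).
$$
When the first inequality fails, this follows from the choice of $N$. When the second fails, it follows from $t^\delta/f(t)\le r^\delta/f(r)$. A Vitali subfamily therefore has $\sum f(t_i)\le f(r)$ and $\sum t_i^\delta\le r^\delta/K$. Now \eqref{L3b} with $U=\frac14B$ gives $a(r/4)^\delta\le3^\delta b\,r^\delta/K$, contrary to the choice of $K$.
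\end{proof}

Let $B_0=B(c_0,r_0)$ with $r_0\le1/2$, and put $A:=2\cdot4^\delta K$. We claim that every countable cover of $\La(\psi)\cap B_0$ by balls $B(y_i,s_i)$ satisfies
\begin{equation}\label{content}
\sum_if(s_i)>f(r_0)/A .
\end{equation}
Suppose not, and let $\omega$ be the sum of the point masses $Af(s_i)$ at $y_i$. Then $\omega(\Omega)\le f(r_0)$. Repeated use of Lemma~\ref{L4} gives $n_1<n_2<\dots$ and balls $B_k=B(c_k,r_k)$, with $c_k\in S_{n_k}\cap\frac14B_{k-1}$ and $r_k=\psi_{n_k}\le r_{k-1}/4$, such that
$$
\omega(B_k)\le f(r_k),\qquad\omega(B(c_k,t))\le Kf(t)\quad(r_k\le t\le r_{k-1}/2).
$$
The centres converge to a point $x$ with $d(x,c_k)\le r_k/3$ for all $k\ge0$. By \eqref{incl}, $x\in\La(\psi)\cap B_0$.

Next we check that
\begin{equation}\label{light}
\omega(B(x,s))\le4^\delta Kf(s)\qquad\text{for all }s>0 .
\end{equation}
For $s>r_0/2$ this follows from $\omega(\Omega)\le f(r_0)$. Otherwise choose $k\ge0$ with $r_{k+1}<2s\le r_k$. If $s\ge r_k/4$, then $B(x,s)\subset B_k$, and $\omega(B_k)\le f(r_k)\le4^\delta f(s)$. If $s<r_k/4$, then $B(x,s)\subset B(c_{k+1},2s)$, and this ball has mass at most $Kf(2s)\le2^\delta Kf(s)$.

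But $x\in B(y_i,s_i)$ for some $i$. Then $y_i\in B(x,s_i)$, so $\omega(B(x,s_i))\ge Af(s_i)$. This contradicts \eqref{light} and proves \eqref{content}.

Finally, for small $r$ any ball $B$ contains $\gg m(B)r^{-\delta}$ disjoint balls of radius $r$. By \eqref{content}, $\hf(\La(\psi)\cap B)\gg m(B)\,r^{-\delta}f(r)$, which tends to infinity as $r\to0$. \qed

\section{Proof of Theorem \ref{T2}}

Proposition~\ref{P1} provides a covering sequence $(r_i)$. It supplies the radii of a cover of $\La(\psi)$, and we choose the centres greedily.

Let $S^*:=\bigcup_nS_n^*$. The \emph{level} of $c\in S^*$ is the least $n$ with $c\in S_n^*$. Fix $p\in\N$. For $i=p,p+1,\dots$ in turn, let $c_i$ be a point of least level in
$$
S^*\setminus\bigcup_{p\le j<i}B(c_j,2r_j).
$$
If this set is empty, let $c_i$ be any point of $\Omega$.

For large $n$ let $q$ be the last index with $r_q\ge\psi_n$. Since the $\phi_n$ are uniformly bounded, for all large $n$ we have
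\begin{equation}\label{toomany}
\sum_{p\le i\le q}\phi_n(r_i)>C_0 .
\end{equation}
We claim that the balls $B(c_i,2r_i)$ with $p\le i\le q$ then cover $S_n^*$. If they missed a point of $S_n^*$, that point would have been available at each of these steps. So $c_p,\dots,c_q$ would all lie in $S_n^*$, with $d(c_i,c_j)\ge2r_j\ge r_i+r_j$ for $j<i$. The balls $B(c_i,r_i)$ would be disjoint, and \eqref{toomany} would contradict tightness.

It follows that $\De(S_n^*,\psi_n)\subset\bigcup_{i\ge p}B(c_i,3r_i)$ for all large $n$. As every weight is one of the $u_n$, each point of $\La(\psi)$ lies in $\De(S_n^*,\psi_n)$ for infinitely many $n$. So these balls cover $\La(\psi)$. Their radii are at most $3r_p$, and $\sum_{i\ge p}f(3r_i)\le3^\delta\sum_{i\ge p}f(r_i)$. Letting $p\to\infty$ gives $\hf(\La(\psi))=0$. \qed

\section{Proof of Theorem \ref{T3}}

\subsection{The system}
Choose $c_1\in\Omega$, and let $c_{N+1}$ be a point at the largest possible distance $d_N$ from $\{c_1,\dots,c_N\}$. The points $c_1,\dots,c_N$ are $d_N$-separated, and the closed balls of radius $d_N$ about them cover $\Omega$. By (M2), $d_N\asymp N^{-1/\delta}$.

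Let $(r_i)$ be a covering sequence. Put $B_i:=B(c_i,r_i)$ and $T_n:=\sum_{r_i\ge\psi_n}\phi_n(r_i)$, so that $T_n\to\infty$. For each large $n$ take one resonant set of weight $u_n$, namely
$$
R_n:=\bigcup\big\{B_i:\ i\ge\sqrt{T_n},\ r_i\ge\psi_n\big\}.
$$
Then $\La(\psi)\subset\limsup 2B_i$. Since $\sum f(2r_i)<\infty$, we have $\hf(\La(\psi))=0$.

\subsection{Ubiquity of the system}
Let $F\subset V$, with $F$ compact of positive measure and $V$ open. We show that $H(V)\gg m(F)$.

Let $w_i:=\phi_n(r_i)/T_n$ if $r_i\ge\psi_n$, and $w_i:=0$ otherwise. These weights are non-increasing, they sum to $1$, and $w_1\ll1/T_n$. For any set $X$, partial summation gives
\begin{equation}\label{abel}
\sum_{c_i\in X}w_i=\sum_{N\ge1}(w_N-w_{N+1})\,\#\{i\le N:c_i\in X\}.
\end{equation}
Choose $\eta>0$ with $\De(F,2\eta)\subset V$. For $X=\De(F,\eta)$ the count in \eqref{abel} is $\gg m(F)N$ as soon as $d_N<\eta$, say for $N\ge N_0$. So the sum is $\gg m(F)(1-N_0w_1)$. The indices $i<\sqrt{T_n}$ have total weight $\ll T_n^{-1/2}$. Hence, for large $n$, the finite set
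$$
I:=\{i\ge\sqrt{T_n}:\ r_i\ge\psi_n,\ c_i\in\De(F,\eta)\}
$$
satisfies $\sum_{i\in I}w_i\gg m(F)$, and $B_i\subset R_n\cap V$ for all $i\in I$.

For $X=B(x,4t)$ with $t\le1$, the count in \eqref{abel} is $\ll1+Nt^\delta$. Applying the same identity to the weights $\min\{w_i,\phi_n(t)/T_n\}$ gives
\begin{equation}\label{frost}
\sum_{i:\ r_i\le t,\ c_i\in B(x,4t)}w_i\ \ll\ \frac{\phi_n(t)}{T_n}+t^\delta\ \ll\ \phi_n(t).
\end{equation}

Now let finitely many balls $D_j$, of radii $t_j\le1$, cover $S_n\cap V$. Let $I'$ be the set of $i\in I$ for which $B_i$ meets some $D_j$ with $t_j\ge r_i$. Then $c_i\in2D_j$, so $\sum_{i\in I'}w_i\ll\sum_j\phi_n(t_j)$ by \eqref{frost}.

Run through $I\setminus I'$ in increasing order, and select $i$ unless $c_i\in4B_k$ for some $k$ already selected. By \eqref{frost},
$$
\sum_{i\in I\setminus I'}w_i\ll\sum_{k\text{ selected}}\phi_n(r_k).
$$
For a selected $k$, the balls $D_j$ that meet $B_k$ cover it and have $t_j<r_k$. Summing over these $j$ and using (M2),
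$$
\sum\phi_n(t_j)\ge r_k^{-\delta}\phi_n(r_k)\sum t_j^\delta\gg\phi_n(r_k).
$$
No $D_j$ meets two selected balls $B_k$ and $B_i$ with $k<i$, since then $d(c_i,c_k)<4r_k$. Altogether $\sum_j\phi_n(t_j)\gg\sum_{i\in I}w_i\gg m(F)$, as required. \qed

\section{Applications}

In this section $R_1\subset R_2\subset\dots$ are closed sets with dense union, $R_n$ has weight $u_n=n$, and $l_n=n-\frac12$. Thus $S_n=S_n^*=R_n$ and $\La(\psi)=\limsup\De(R_n,\psi_n)$.

\subsection{Homogeneous systems}
Call the system \emph{homogeneous with profile $\phi$} if each $R_n$ carries a probability measure $\mu_n$ with $\mu_n(B(c,r))\asymp\phi_n(r)$ for $c\in R_n$ and $0<r\le1$. Such systems need no ubiquity hypothesis.

\begin{theorem}\label{T4}
A homogeneous system is ubiquitous and tight for its profile. So it obeys the law \eqref{law} for all $\psi$ and $f$, and Corollary~\ref{C3} gives $\dim\La(\psi)$.
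\end{theorem}

\begin{proof}
Tightness holds because $\mu_n$ has mass $1$. By (M2), any set $R_n\cap B(x,2r)$ is covered by boundedly many balls of radius $r$ centred on $R_n$. So $\mu_n(B(x,2r))\ll\phi_n(r)$ for all $x$, and $H_n(V)\gg\mu_n(V)$.

Let $F\subset V$ with $F$ compact and $V$ open, and fix a small $r$ with $\De(F,4r)\subset V$. For large $n$ we have $\De(R_n,r)=\Omega$. Let $X$ be a maximal $2r$-separated subset of $R_n$. The $\ll r^{-\delta}$ balls $B(c,2r)$ with $c\in X$ cover $R_n$, so $\phi_n(r)\gg r^\delta$. The balls $B(c,3r)$ cover $\Omega$, so $\gg m(F)r^{-\delta}$ of them meet $F$. The corresponding balls $B(c,r)$ are disjoint and lie in $V$. Hence $\mu_n(V)\gg m(F)$.
\end{proof}

For example, let $\Omega$ be a compact group with a left invariant metric whose Haar measure satisfies (M2). Every chain of closed subgroups $R_n$ with dense union is homogeneous. Here $\phi_n(r)$ is the Haar measure, in $R_n$, of the ball of radius $r$ about the identity.

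\subsection{Torsion points of tori}
Let $\Z^\delta\subset\Gamma_1\subset\Gamma_2\subset\dots$ be lattices with dense union in $\R^\delta$, and let $R_n=\Gamma_n/\Z^\delta\subset\T^\delta$. Write $\lambda_1(n)\le\dots\le\lambda_\delta(n)$ for the successive minima of $\Gamma_n$, and put
$$
Y_n^{(\gamma)}:=\big(\lambda_{\gamma+1}(n)\cdots\lambda_\delta(n)\big)^{-1}\qquad(\gamma=0,\dots,\delta-1).
$$

\begin{corollary}
We have $\hf(\La(\psi))=0$ if $\N$ can be split into sets $J_0,\dots,J_{\delta-1}$ such that, for each $\gamma$, the series \eqref{series} formed with $Y^{(\gamma)}_n$ along the subsequence $J_\gamma$ converges. Otherwise $\hf(\La(\psi))=\hf(\T^\delta)$.
\end{corollary}

\begin{proof}
We use the standard estimates $\det\Gamma_n\asymp\prod_j\lambda_j(n)$ and $\#(\Gamma_n\cap B(0,r))\asymp\prod_j\max\{1,r/\lambda_j(n)\}$ from the geometry of numbers. They give
$$
\phi_n(r)\asymp\prod_{j}\max\{r,\lambda_j(n)\}\asymp\sum_{\gamma=0}^{\delta-1}\Big(r^\delta+\frac{r^\gamma}{Y^{(\gamma)}_n}\Big).
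$$
Given a covering sequence for $\phi$, put $n$ in $J_\gamma$ if the $\gamma$-th summand contributes most to $\sum_{r_i\ge\psi_n}\phi_n(r_i)$. The sequence is then a covering sequence for that summand along each infinite $J_\gamma$. Conversely, merging covering sequences for the summands along the sets $J_\gamma$ gives one for $\phi$. Now apply Proposition~\ref{P1}, Lemma~\ref{L2} and Theorem~\ref{T4}.
\end{proof}

\subsection{Digit patterns and the failure of natural covers}
Let $\Omega=(\Z/2\Z)^{\N}$ with $d(x,y)=2^{-\min\{i:\,x_i\ne y_i\}}$, so that $\delta=1$. Let $R_n$ be the subgroup of sequences that vanish outside a given finite set of \emph{free} coordinates. For $2^{-p-1}<r\le2^{-p}$, a ball of radius $r$ is a cylinder of length $p$, and $\phi_n(r)=2^{-e}$, where $e$ is the number of free coordinates among the first $p$.

As a first example, let the free coordinates be those in $[1,4^n]\cup(2\cdot4^n,3\cdot4^n]$, and let $\psi_n=2^{-4^{n+1}}$. Then $e\ge p/2$ for $p\le4^{n+1}$, with equality at $p=4^{n+1}$. By Corollaries~\ref{C2} and~\ref{C3}, $\dim\La(\psi)=\frac12$ and $\cH^{1/2}(\La(\psi))=\infty$. Conditions \eqref{LU} and \eqref{IC} force $\rho_n\gg2^{-4^n}$ and $\gamma=0$, so Theorem BDV gives only $\dim\La(\psi)\ge\frac14$.

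In the classical laws, the convergence half comes from the obvious cover of the lim sup set. For a homogeneous system one may also group consecutive levels and enlarge the radii. So define a \emph{natural cover} to be a sequence of pairs $(n_i,t_i)\in\N\times(0,1]$ such that every large $n$ is \emph{served} by some pair, meaning that $n\le n_i$ and $\psi_n\le t_i$. Its \emph{cost} is $\sum_if(t_i)/\phi_{n_i}(t_i)$. Since $\De(R_n,t)$ is covered by $\ll1/\phi_n(t)$ balls of radius $t$, a natural cover of finite cost gives $\hf(\La(\psi))=0$. One might hope for the converse, which would make the capacity unnecessary. It is false.

\begin{theorem}\label{T5}
Let $k\in\N$ and $f(r)=r^{1/k}$. There are a chain of finite subgroups of $(\Z/2\Z)^{\N}$ with dense union and an approximating function $\psi$ such that $\hf(\La(\psi))=0$, although every natural cover has infinite cost.
\end{theorem}

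\begin{proof}
We encode critical percolation on a tree. Let $\mathsf T_j$ be the complete binary tree with $2^{j^2}$ leaves. Number its vertices $1,\dots,V_j$ in depth-first order, each vertex before its descendants, and count each vertex among its own ancestors. Put $P_1:=0$ and $P_{j+1}:=k(P_j+V_j)$. Attach the coordinate $k(P_j+v)$ to the vertex $v$ of $\mathsf T_j$.

The levels $n$ are the pairs $(j,w)$, where $w$ is a leaf of $\mathsf T_j$, in lexicographic order. The free coordinates of $R_n$ are $1,\dots,P_j$, together with those attached to the vertices $v<w$ that are not ancestors of $w$. Put $\psi_n:=2^{-k(P_j+w)}$. If $w'\le w$ are leaves, then any ancestor $v\le w'$ of $w$ is also an ancestor of $w'$. Hence the $R_n$ increase, and their union is dense.

\emph{The measure is zero.} Call a leaf \emph{open} for $x$ if $x$ vanishes at the coordinates of all its ancestors. Let $\pi(w)$ be the probability that $w$ is the first open leaf of $\mathsf T_j$ when the vertices carry independent fair bits. This event depends only on the vertices $v\le w$.

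Suppose that $x\in\De(R_n,\psi_n)$ for some level $n$ belonging to $\mathsf T_j$. Then $x$ has a first open leaf $w$, and $x$ vanishes at every coordinate in $(P_j,k(P_j+w)]$ that is not attached to a vertex. So $x$ lies in one of $2^{P_j+w}\pi(w)$ balls of radius $2^{-k(P_j+w)}$. Over all $w$, the $f$-sum of these balls is $\sum_w\pi(w)=p_{j^2}$, where $p_D$ is the probability that the tree with $2^D$ leaves has an open leaf. Now $p_{D+1}=p_D(1-p_D/2)$, so $1/p_{D+1}\ge1/p_D+1/2$ and $p_D\le2/D$. Thus $\sum_jp_{j^2}<\infty$, and $\hf(\La(\psi))=0$.

\emph{Every natural cover has infinite cost.} Consider a pair $(n,t)$ that serves at least one level, with $n=(j,w)$ and $2^{-p-1}<t\le2^{-p}$. Its cost is at least $2^{e-p/k-1}$. If $p\le kP_j$, then $e=\min\{p,P_j\}\ge p/k$ and the cost is at least $1/2$. A cover of finite cost contains only finitely many such pairs, and they serve only finitely many levels.

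If $p>kP_j$, the pair serves only leaves of $\mathsf T_j$, namely those from some $w'$ to $w$, and $p\le k(P_j+w')$. Let $c$ be the number of common ancestors of $w'$ and $w$. Then $e\ge\lfloor p/k\rfloor-c$, so the cost is at least $2^{-c-2}$. The leaves served all descend from the last common ancestor, so there are at most $2^{j^2+1-c}$ of them. The cost is therefore at least $2^{-j^2-3}$ for each leaf served. Serving all the leaves of $\mathsf T_j$ with such pairs costs at least $1/8$, and this must be done for every large $j$.
\end{proof}

\end{document}
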